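\documentclass[12pt]{amsart}
\usepackage{mathrsfs, amssymb, array}

\newcommand{\type}[1]{$\mathrm{(#1)}$}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\RRR}{\mathscr{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\muu}{\boldsymbol{\mu}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\ini}{\operatorname{in}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{thm}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
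\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{case}[equation]{Case}

\title{The list of general elephants of $\QQ$-conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which surfaces occur as the general anti-canonical
member of a $\QQ$-conic bundle germ over a smooth base. No assumption is
made on the central fiber. For an irreducible fiber, we remove two cases
from the list of Mori and Prokhorov and show that both of their series with
two non-Gorenstein points exist for every odd index $m\ge 3$.
\end{abstract}

\maketitle

\section{Introduction}
This paper completes the description of general anti-canonical members of
$\QQ$-conic bundles given in \cite{MP3} and extended in \cite{MP-ge},
\cite{MP-red}.

A \textit{$\QQ$-conic bundle} is a projective morphism $f\colon X\to Z$
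from a complex terminal threefold to a surface such that $f_*\OOO_X=\OOO_Z$,
every fiber is a curve, and $-K_X$ is $f$-ample. We work with its analytic
germ $(X,C)\to (Z,o)$ along a reduced fiber $C$, which may be reducible.

For a general member $E\in |-K_X|$ put $E_Z:=\Spec_Z f_*\OOO_E$, and let $L$
be the Weil divisor class $-K_X|_E$. Suppose that $E_Z$ is Du Val and is
resolved by the minimal resolution of $E$. In the Dynkin diagram
$\Delta(E_Z)$ of the exceptional curves $\Gamma_i$ we then draw $\bullet$
for the components of $C$ lying on $E$ and $\circ$ for the other curves.
A \textit{curvette} $\Lambda_i$ is the image of a disc meeting $\Gamma_i$
transversally and missing the other $\Gamma_j$. The diagram $A_n$ is numbered
from left to right. The diagram $D_n$ is the chain
$\Gamma_1,\dots,\Gamma_{n-2}$ with $\Gamma_{n-1}$, $\Gamma_n$ attached to
$\Gamma_{n-2}$, and $E_6$ is the chain $\Gamma_1,\dots,\Gamma_5$ with
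$\Gamma_6$ attached to $\Gamma_3$.

\begin{thm}[{cf. \cite[Theorem 1.1]{MP3}}]\label{main}
Let $f\colon (X,C)\to (Z,o)$ be a non-Gorenstein $\QQ$-conic bundle germ
with $Z$ smooth. Then $E_Z$ is Du Val, $E\to E_Z$ is a partial crepant
resolution, and $(E,L)$ is one of the pairs below. Conversely, each of these
pairs arises from such a germ.

\begin{case}\label{caseA}
There are $r\ge 1$ fractions $0<a_1/m_1<\dots<a_r/m_r<1$ in lowest terms and
arbitrary integers $k_1,\dots,k_r\ge 1$ such that $E_Z$ is $A_{N-1}$ with
$N=\sum k_im_i$, and $\Delta(E_Z)$ is
\[
\underbrace{\circ-\cdots-\circ}_{k_1m_1-1}-\bullet-
\underbrace{\circ-\cdots-\circ}_{k_2m_2-1}-\bullet-\cdots-\bullet-
\underbrace{\circ-\cdots-\circ}_{k_rm_r-1}.
\]
We have $L\sim\sum_{i=1}^r(k_1a_1+\dots+k_ia_i)C_i$, where
$C_1,\dots,C_{r-1}$ are the black curves and $C_r=\Lambda_{N-1}$.
The only restriction is that
\[
\Psi(c):=\sum_{i=1}^{r}\frac{(c_i-c_{i-1})^2}{m_i^2}
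-\sum_{i=1}^{r-1}\Bigl(\frac{a_{i+1}}{m_{i+1}}-\frac{a_i}{m_i}\Bigr)c_i^2\ \ge\ 0
\]
for all real $c_0,\dots,c_r$ with $c_0=c_r=0$. The threefold $X$ has $r$
non-Gorenstein points. They are of types $cA/m_i$ with axial multiplicities
$k_i$.
\end{case}

\begin{case}\label{caseF}
$E=E_Z$ is of type $D_n$, $E_6$ or $E_7$, and $L$ is any nonzero class, except
that $L\not\sim\Lambda_1$ for $D_n$ with $n\ge 6$. There is one non-Gorenstein
point, and its index is the order of $L$.
\end{case}

\begin{case}\label{caseD}
$E_Z$ is $D_n$ with $n\ge 5$ odd, the only black vertex is $\Gamma_m$ with $m$
odd, $3\le m\le n$, and $2L\sim\Lambda_1$. Thus $\Delta(E_Z)$ is
\[
\begin{array}{r@{}l}
&\circ\\
&\,\mid\\
\underbrace{\circ-\cdots-\circ}_{m-1}-\bullet-\cdots-{}&\circ-\circ
\end{array}
\qquad\text{or}\qquad
\begin{array}{r@{}l}
&\circ\\
&\,\mid\\
\underbrace{\circ-\cdots-\circ}_{m-3}-{}&\circ-\bullet
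\end{array}
\]
according as $m<n$ or $m=n$ (for $m=n-2$ the fork is black). The
non-Gorenstein points have indices $m$ and $2$ if $m<n$. If $m=n$ there is a
single one, of index $m$.
\end{case}

\begin{case}\label{caseE}
$E_Z$ is $E_6$, $4L\sim\Lambda_1$, and $\Delta(E_Z)$ is
\[
\begin{array}{r@{}l}
&\circ\\
&\,\mid\\
\bullet-\circ-{}&\circ-\circ-\circ.
\end{array}
\]
There is one non-Gorenstein point, of index $4$.
\end{case}
\end{thm}

For irreducible $C$, it is proved in \cite{MP3} that $E\supset C$ exactly
for the following four types.
\begin{itemize}
\item \type{IC}: $E_Z$ is $D_m$, where the index $m\ge5$ is odd.
\item \type{IIB}: $E_Z$ is $E_6$.
\item \type{IA}$+$\type{IA}: $X$ has two singular points, one of odd index
$m\ge3$ and one of index $2$ and axial multiplicity $k$, with
$(m,k)\ne(3,1)$. Here $E_Z$ is $D_{m+2k}$.
\item \type{IA}$+$\type{IA}$+$\type{III}: $X$ has three singular points, of
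indices $m$ (odd, $\ge 3$), $2$ and $1$. Here $E_Z$ is $D_{m+2}$, or $m=3$ and
$E_Z$ is $E_6$ with $\Gamma_3$ black.
\end{itemize}
Our second result says which of these possibilities exist.

\begin{thm}\label{main-irr}
Consider $\QQ$-conic bundle germs with $Z$ smooth and $C$ irreducible.
\begin{enumerate}
\item Type \type{IA}$+$\type{IA} occurs for all odd $m\ge3$ and all $k\ge2$.
It never occurs with $k=1$.
\item Type \type{IA}$+$\type{IA}$+$\type{III} occurs with $D_{m+2}$ for all
odd $m\ge3$. It never occurs with $E_6$.
\item \textup{(cf. \cite{MP-IC})} Type \type{IIB} occurs, and type \type{IC}
occurs exactly for $m=5$.
\end{enumerate}
\end{thm}

\begin{remark}
Gorenstein germs are ordinary conic bundles \cite{Cut}, and germs over a
singular base are classified in \cite{MP1}, \cite{MP2}. The restriction $m=5$
in the last assertion is \cite[Theorem 1.3]{MP-IC}, which we quote.

For reducible $C$, the closest results are those of Mori and Prokhorov. In
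\cite{MP-ge} they prove that $E$ is Du Val, and describe it near each component
of $C$, provided that no component carries two points of index $>2$. In
\cite{MP-red} they list the possible combinations of types of components. That
list does not determine which indices occur, and it leaves undescribed the germs
with a component of type \type{k2A}, which form our Case \ref{caseA} with
$r\ge2$. We need the Du Val property without the proviso, so we prove it as a
preliminary step (Proposition \ref{duval}). The content of Theorem \ref{main}
is the exact list. It is a classification of the pairs $(E,L)$, not of the germs
up to isomorphism.
\end{remark}

Exactly one line of \cite[Table 1]{MP-red}, namely $10^\circ$, is not shown
there to exist. It consists of germs with reducible $C$ having a component of
type \type{k3A}, that is, one with three singular points of indices $m$, $2$, $1$.
Example \ref{ex-series} gives the following.

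\begin{corollary}\label{cor}
Such germs exist, as $\QQ$-conic bundles, for every odd $m\ge3$.
\end{corollary}

In Case \ref{caseA} we study a hyperplane section and recover $X$ by deforming
it. This method is due to \cite{KM92} and was applied to conic bundles in
\cite{Pr}. For $r=2$ the form $\Psi$ is familiar from semistable flips
\cite{HTU}. In the other cases we write down pluri-anticanonical sections from
the equation of the generic conic. The formulas are modelled on serial
unprojection, which Ducat \cite{Ducat} used for divisorial extractions, but they
are all checked directly.

\section{Preliminaries}

\begin{notation}\label{not}
From now on $f$ is as in Theorem \ref{main}, and ``general'' means general in a
sufficiently large finite-dimensional linear subsystem. Let $u,v$ be coordinates
on $Z$, let $\mm\subset\OOO:=\OOO_{Z,o}$ be the maximal ideal, and let
$Z^\circ:=Z\setminus\{o\}$. A bar denotes reduction modulo $\mm$. Pull-backs and
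intersection numbers on normal surfaces are those of Mumford.

Put $\RRR_n:=H^0(X,-nK_X)$, so that $X=\Proj\bigoplus\RRR_n$. We have
$H^1(X,-nK_X)=0$ for $n\ge0$ by Kawamata--Viehweg vanishing. Since $C$ has
codimension $2$, the $\OOO$-module $\RRR_n$ is reflexive, hence free. Over
$Z^\circ$ the threefold $X$ is smooth, so $\RRR_1$ embeds it in
$\PP^2\times Z^\circ$ as a family of conics \cite{Cut}. Its equation is a
generator $q$ of the kernel of $\Sym^2\RRR_1\to\RRR_2$.

We have $\bar q=0$. Otherwise the graded pieces of $\Sym\RRR_1/(q)$ would be
free, hence equal to the $\RRR_n$, and $X$ would be Gorenstein.

Let $z\in\RRR_1$ define $E$. Complete it to a basis $x,y,z$ and write
\[
q(x,y,0)=ax^2+bxy+cy^2,\qquad \delta:=b^2-4ac\in\mm^2 .
\]
As $z$ is general, $E\setminus C$ is a smooth double cover of $Z^\circ$ with
discriminant $\delta$. Thus $\delta$ is reduced and the surface
$Y:=\{w^2=\delta\}$ is normal.
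\end{notation}

\begin{prop}\label{duval}
The surface $E$ is normal, $E_Z=Y$ is Du Val, and $g\colon E\to E_Z$ is crepant.
\end{prop}

\begin{proof}
Let $y'$ be a nonzero $\CC$-linear combination of $x$ and $y$, and let
$B\subset Y$ be the closure of its divisor on $E\setminus C$. We claim that
\begin{equation}\label{ineq}
a(\Gamma,Y)+\mult_\Gamma B>0
\end{equation}
for every exceptional divisor $\Gamma$ over the singular point of $Y$, where
$a(\Gamma,Y)$ is the discrepancy.

Take a resolution $p\colon W\to X$, an isomorphism outside $C$, such that
$p^{-1}(C)$ is a divisor and the mobile part of $p^*|-K_X|$ is free. Write
$p^*E=E'+\Phi$, with $\Phi$ the fixed part, and $K_W=p^*K_X+\Xi$. Since $X$ is
terminal and $\dim C=1$, every component of $p^{-1}(C)$ has positive coefficient
in $\Xi$. The map $E'\to Y$ is a resolution, and by adjunction its discrepancy
divisor is $(\Xi-\Phi)|_{E'}$. The divisor $(p^*\di y')|_{E'}$ is nef over $Y$,
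contains $\Phi|_{E'}$, and pushes down to $B$. By the negativity lemma, the
pull-back of $B$ contains $\Phi|_{E'}$ as well. This gives \eqref{ineq} for
curves on $E'$, and the inequality is preserved by further blowups.

Let $\iota$ be the involution $w\mapsto-w$. Then $B+\iota B=\di h$, where
$h\in\OOO$ is the value of $q(x,y,0)$ at the zero of $y'$. These values generate
the ideal $(a,b,c)$, so we can choose $y'$ with
$\mult h\le\frac12\mult\delta$. Give $u,v$ coprime weights $\alpha,\beta$ and put
$d:=\wt\delta$. Let $\Gamma$ lie over the exceptional curve of the weighted
blowup of $Z$. Its ramification index $e$ is $1$ for even $d$ and $2$ for odd
$d$, and $a(\Gamma,Y)+1=e(\alpha+\beta-d/2)$. Adding \eqref{ineq} for $\Gamma$
and $\iota\Gamma$, we get
\begin{equation}\label{ineq2}
e\,(2\alpha+2\beta-d+\wt h)>2 .
\end{equation}

Suppose that $Y$ is not Du Val. There are two possibilities. In the first,
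$d\ge4$ for $(\alpha,\beta)=(1,1)$, and the bracket in \eqref{ineq2} is at most
$4-\lceil d/2\rceil$. In the second, $\mult\delta=3$ and $d\ge6$ for
$(\alpha,\beta)=(2,1)$ in suitable coordinates; then $\mult h=1$, and the bracket
is at most $8-d$. In both the bracket is at most $2$, and at most $1$ for odd
$d$. This contradicts \eqref{ineq2}, so $Y$ is Du Val.

The sheaves $\OOO_X(nK_X)$ are Cohen--Macaulay \cite[5.25]{KM98}. Hence $E$ is
Cohen--Macaulay and $\omega_E\simeq\OOO_E$. On the normalization of $E$, the
discrepancy divisor over $Y$ is therefore minus the conductor. It is also
effective, so it is zero.
\end{proof}

\begin{say}\label{facts}
The black curves are the curves in the base locus of $|-K_X|$. The map
$\RRR_1\to H^0(E,L)$ is onto because $H^1(\OOO_X)=0$. So \emph{every member of
$|L|$ contains all the black curves}.

By the Cohen--Macaulay property, $\OOO_X(-nK_X)\otimes\OOO_E=\OOO_E(nL)$. Hence
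the index of $X$ at $P\in E$ is the order of $L$ in $\Cl(E,P)$, and the index-one
cover $X^\sharp$ restricts to the cyclic cover $E^\sharp$ of $(E,P)$ defined by
$L$. All non-Gorenstein points of $X$ lie on $E$.
\end{say}

\section{Case of $A_n$}
In this section we write $\mu_i:=a_i/m_i$.

\begin{prop}\label{A-nec}
If $\mult\delta=2$, then $(E,L)$ is as in Case \textup{\ref{caseA}}.
\end{prop}

\begin{proof}
Take $v$ general. Then $E_Z\simeq\{\xi\eta=v^N\}$, the surface $E$ is toric, and
its boundary is the reduced chain
\[
D:=\di_E(v)=C_0+C_1+\dots+C_r ,
\]
in which $C_0$ and $C_r$ are not compact. The curve $C_i$ corresponds to a ray
$(N_i,1)$, where $0=N_0<\dots<N_r=N$. Put $P_i:=C_{i-1}\cap C_i$.

Write $L\sim\sum\varphi(N_i)C_i$, where $\varphi(0)=0$ and the function $\varphi$
is linear on $[N_{i-1},N_i]$, with slope $\mu_i=a_i/m_i$ in lowest terms. Then
$N_i-N_{i-1}=k_im_i$ for an integer $k_i$, the index of $P_i$ is $m_i$, and
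\[
L\cdot C_i=\mu_{i+1}-\mu_i>0\qquad(0<i<r).
\]
If $\mu_i$ were an integer, subtracting the $i$-th linear piece from the convex
function $\varphi$ would give a member of $|L|$ containing neither $C_{i-1}$ nor
$C_i$. This contradicts \ref{facts} if $r\ge2$, and makes $X$ Gorenstein if
$r=1$. So all $m_i\ge2$.

At $P_i$ the Cartier divisor $E^\sharp=\{z=0\}$ is $\xi\eta=v^{k_i}$, with
$C_{i-1}$ the $\xi$-axis and $C_i$ the $\eta$-axis. Moreover
$L\sim k_ia_iC_i=\{\xi^{a_i}=0\}$ there. The equivariant Morse lemma gives
\[
(X,P_i)=\{\xi\eta=h_i(z^{m_i},v)\}/\muu_{m_i}(1,-1,a_i,0),\qquad
h_i(0,v)=v^{k_i}.
\]
Let $d_im_i$ be the order of $h_i(z^{m_i},0)$, where $1\le d_i\le\infty$.

The surface $H:=\{v=0\}\subset X$ is smooth along $D$ outside the $P_i$. On its
normalization, $C_{i-1}$ and $C_i$ have intersection number $1/(d_im_i^2)$; for
$d_i=\infty$ they lie on different branches. Since $E|_H=D$, we have
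$D\cdot C_i=\mu_{i+1}-\mu_i$ on this surface. Hence, with $c_0=c_r=0$,
\begin{equation}\label{form}
-\Bigl(\sum c_iC_i\Bigr)^2=\sum_{i=1}^r\frac{(c_i-c_{i-1})^2}{d_im_i^2}
-\sum_{i=1}^{r-1}(\mu_{i+1}-\mu_i)c_i^2\ \le\ \Psi(c).
\end{equation}
The left side is nonnegative, because the compact $C_i$ lie in a fiber of a
proper map to a curve. So $\Psi\ge0$. In particular,
\begin{equation}\label{gap}
\mu_{i+1}-\mu_i\le m_i^{-2}+m_{i+1}^{-2}<m_i^{-1}+m_{i+1}^{-1}.
\end{equation}
Thus no integer lies between two consecutive slopes. After subtracting an
integral linear function from $\varphi$, all $\mu_i$ are in $(0,1)$.
\end{proof}

\begin{prop}[{cf. \cite[Theorem 4.2]{Pr}}]\label{A-ex}
Every pair in Case \textup{\ref{caseA}} occurs.
\end{prop}

\begin{proof}
\emph{Step 1: a chain.}
The germ $\{\xi\eta=z^{m_i}\}/\muu_{m_i}(1,-1,a_i)$ is a cyclic quotient
singularity $P_i$ with toric boundary $z=0$. Its minimal resolution is a chain
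leading from the $\xi$-axis to the $\eta$-axis. Write these $r$ chains in order,
with a $(-1)$-curve $C_i$ between the $i$-th and the next. Call the resulting
weighted chain $\Sigma$.

Take a chain of rational curves with these weights on a smooth surface, add
transversal discs $C_0,C_r$ at its ends, and contract the $r$ subchains. On the
resulting surface $H$, the curve $D=\sum C_i$ satisfies $(K_H+D)\cdot C_i=0$ for
$0<i<r$. Also $-K_H\cdot C_i=1-\alpha-\alpha'$, where
$-\alpha,-\alpha'\in(-1,0]$ are the discrepancies of the neighbors of $C_i$ over
$P_i$ and $P_{i+1}$. Now $-K_H$ is equivalent to $\{\eta^{m_i-a_i}=0\}$ near
$P_i$ and to $\{\xi^{a_{i+1}}=0\}$ near $P_{i+1}$. Therefore
$-\alpha\equiv1-\mu_i$ and $-\alpha'\equiv\mu_{i+1}$ modulo $\ZZ$, and
\[
D\cdot C_i=-K_H\cdot C_i=\mu_{i+1}-\mu_i>0 .
\]
So the identity in \eqref{form} holds with all $d_i=1$. As $\Psi\ge0$, the chain
$\Sigma$ is negative semidefinite.

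\emph{Step 2: a ruled surface.}
Any negative semidefinite chain $\Sigma$ can be placed in the fiber over $0$ of a
blowup $\tilde H$ of $\PP^1\times\PP^1\to\PP^1$ so that:
\begin{itemize}
\item $\Sigma$, two sections $C_0,C_r$ and the fiber $F_\infty$ over $\infty$ form
an anti-canonical cycle;
\item every other component over $0$ is a $(-1)$-curve meeting this cycle once,
and all other fibers are smooth.
\end{itemize}
We use induction on the length. If $\Sigma$ is a single curve, blow up general
points of a smooth fiber. If it is longer and contains a $(-1)$-curve, contract
that curve, realize the shorter chain, and blow up the corresponding node of the
cycle. Otherwise all self-intersections are $\le-2$, and we blow up general points
on the toric fiber $(-1,-2,\dots,-2,-1)$.

Contract the $r$ subchains on $\tilde H$ to get a projective surface
$H\to\PP^1$. Each extra $(-1)$-curve is $K_H$-negative, since all discrepancies
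exceed $-1$. So $-K_H$ is relatively ample. It is also big, because
$-K_H\sim D+F_\infty$ and this divisor contains a fiber and a section.

\emph{Step 3: the threefold.}
A projective log canonical surface with big anti-canonical class has no
local-to-global obstructions to deformations \cite[Proposition 3.1]{HP}. So $H$
has a deformation over a disc with coordinate $v$ which near $P_i$ is
\[
\{\xi\eta=z^{m_i}+v^{k_i}\}/\muu_{m_i}(1,-1,a_i,0).
\]
The total space is terminal. The pencil $|F_\infty|$ extends to it, because
$H^2(\OOO_H)=H^1(\OOO_H(F_\infty))=0$. Together with $v$, the pencil defines a
$\QQ$-conic bundle germ $(X,C)$ over $(\CC^2,0)$.

\emph{Step 4: the general member.}
A member of $|-K_X|$ not containing a compact $C_i$ would meet it in degree at
least $1/m_i+1/m_{i+1}$, contrary to \eqref{gap}. So these $C_i$ are base curves.

Since $H^1(X,-K_X)=0$, some member of $|-K_X|$ cuts out $D$ on $H$. That member
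has the following open properties, so the general member $E$ has them too. It
contains no other component of $C$. It is transversal to $H$ along the compact
$C_i$ away from the $P_i$. At $P_i$ it is given by $z=\psi(\xi,\eta,v)$, where
$\psi\in(\xi,\eta)$ and $\xi\eta-\psi^{m_i}$ has nondegenerate quadratic part in
$\xi,\eta$.

By the Morse lemma $E^\sharp\simeq\{\xi\eta=v^{k_i}\}$, and the compact curves
through $P_i$ are again the axes. Hence $\Delta(E_Z)$ is the prescribed graph.
The slopes of $L$ are the $\mu_i$, because $z$ has character $a_i$.
\end{proof}

\section{Case of $D_n$ and $E_n$}

\begin{say}
Now let $\mult\delta=3$. Write $q\equiv uq'+vq''$ modulo $\mm^2$, with constant
forms $q',q''$. These are not both zero, and each of their linear combinations
restricts to a square on a general line. So they span the square of a single
linear form, and we may assume $q\equiv ux^2$ modulo $\mm^2$.

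The ideal of coefficients of $q$ is $\mm$-primary. After changing $u$ by terms of
higher order, it equals $(u,v^k)$ with $k\ge2$. Thus
\[
q=uF+v^kG,\qquad \bar F=x^2,\qquad \bar G\notin\CC x^2,
\]
the last condition holding because $(u,v^k)$ needs two generators. The section
\[
s:=F/v^k=-G/u
\]
is regular over $Z^\circ$, so $s\in\RRR_2$.
\end{say}

\begin{prop}\label{index2}
If $x\nmid\bar G$, then $(E,L)$ is as in Case \textup{\ref{caseF}}, with $L$ of
order $2$.
\end{prop}

\begin{proof}
The algebra $\OOO[x,y,z,s]/(v^ks-F,\,us+G)$ is flat over $\OOO$, since
$\bar F,\bar G$ is a regular sequence. So it equals $\bigoplus\RRR_n$, and
\begin{equation}\label{ci}
X=\{v^ks=F,\ us=-G\}\subset\PP(1,1,1,2)\times Z
\end{equation}
(cf. \cite[\S12]{MP1}). The base locus of $|-K_X|$ is the vertex $x=y=z=0$, a
point of index $2$. Thus $E=E_Z$ and $L$ has order $2$. It remains to show that
$n\le5$ if $E$ is $D_n$ and $L\sim\Lambda_1$.

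In this case $E^\sharp$ is $A_{2n-5}$. Set $s=1$ and eliminate $u$ by $u=-G$. Then
$X^\sharp$ is the hypersurface $v^k-F=0$ in the variables $x,y,z,v$. Its quadratic
part must have rank $\ge2$, so $k=2$. By the splitting lemma the equation is
equivalent to $v^2-x^2+\phi(y,z)$, where $\phi$ is its critical value with respect
to $x,v$. The equation of $E^\sharp$ has general linear part in $x,y,z$, so
$\ord\phi=2n-4$. We have to prove that $\ord\phi\le6$.

For this we no longer require $z$ to be general. Completing the square, assume
$F=x^2+uc_0+vc_1$ with $c_0,c_1\in\OOO[y,z]$. Put $G_0:=\bar G(0,y,z)\ne0$. The
quartic part of $\phi$ is $G_0\bar c_0-\bar c_1^2/4$. Suppose that it vanishes,
and choose $y$ dividing $G_0$. Then $y\mid\bar c_1$.

The line $x=y=u=v=0$ lies on $X$, so \eqref{ci} is smooth at its general point.
There $d(v^2s-F)=-\bar c_0(0,z)\,du$, whence $y\nmid\bar c_0$. So we can arrange
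\[
G_0=y^2,\qquad \bar c_0=z^2,\qquad \bar c_1=2yz .
\]
Let $\alpha,\alpha',\beta$ be the coefficients of $xz$, $xy$, $vz^2$ in $G$. Along
the line, $d(us+G)\equiv\alpha z\,dx+\beta z^2\,dv$ modulo $du$. Therefore
$(\alpha,\beta)\ne(0,0)$.

Up to terms in $(u,v)^2(y,z)^2$, the equation of $X^\sharp$ is
\[
(v-yz)^2-x^2+z^2(G-y^2).
\]
On the critical locus the leading terms of $u,v,x$ are $-y^2$, $yz$ and
$z^2(\alpha z+\alpha'y)/2$. So the sextic part of $\phi$ is congruent modulo $y^2$
to
\[
\tfrac14z^4(\alpha z+\alpha'y)^2+\beta yz^5 ,
\]
which is not divisible by $y^2$. Hence $\ord\phi=6$.
\end{proof}

\begin{say}\label{normal}
In the rest of the section $x\mid\bar G$, say $\bar G=xy$. Moving the multiples of
$u$ in $G$ into $F$, we get
\begin{equation}\label{q}
q=u(x^2+uc_0+vc_1)+v^k(xy+vc_2),\qquad c_i\in\Sym^2\RRR_1 .
\end{equation}
Put $\sigma:=c_1-v^{k-1}s$. The definition of $s$ becomes
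\begin{equation}\label{s}
x^2+uc_0+v\sigma=0,\qquad xy+us+vc_2=0 .
\end{equation}
Define $t$ by the first of the equations
\begin{equation}\label{t}
vt=xs-yc_0,\qquad ut=y\sigma-xc_2,\qquad xt=c_0c_2-s\sigma .
\end{equation}
The other two follow from \eqref{s}. In particular $t\in\RRR_3$.

Let $z$ be general again, and let $\gamma_i$ be the value of $\bar c_i$ at
$(x,y,z)=(0,1,0)$, which is a general point of the line $x=0$. The cubic part of
$\delta$ is $-4u^2(\gamma_0u+\gamma_1v)$. After replacing $v$ by $v+\lambda u$, we
may assume $\gamma_0\ne0$.

If $x\nmid\bar c_1$, the initial form of $\delta$ for $\wt(u,v)=(2k-1,2)$ is
$v^{2k}-4\gamma_1u^2v$. So $E_Z$ is $D_{2k+1}$.

If $x\mid\bar c_1$, then $k=2$, since otherwise $\wt\delta\ge6$ for
$\wt(u,v)=(2,1)$. The initial form of $\delta$ for $\wt(u,v)=(4,3)$ is
$v^4-4\gamma_0u^3$, so $E_Z$ is $E_6$. Write $\bar c_1=2x\ell$ and replace $x$ by
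$x+v\ell$. Then \eqref{q} can be rearranged so that $c_1=vc_3$. By \eqref{s} and
\eqref{t} there is a section $\rho\in\RRR_4$ with
\begin{equation}\label{rho}
v\rho=yt-sc_2,\qquad u\rho=c_2^2+y^2(c_3-s).
\end{equation}
\end{say}

For $\zeta\in\RRR_d$ not vanishing on $E$, put $B_\zeta:=g_*\di_E(\zeta)$.

\begin{lemma}\label{smooth}
The curve $B_s$, and in the case $E_6$ also $B_\rho$, is a curvette at a vertex of
multiplicity one in the fundamental cycle.
\end{lemma}

\begin{proof}
On $E\setminus C$ the curve $V:=\{v=0\}$ is given by $x^2+uc_0(x,y,0)=0$. As
$\gamma_0\ne0$, it has one branch, with parameter $x/y$, and $u$ has order $2$ on
it. By \eqref{s} and \eqref{rho}, the functions $s/y^2$ and $\rho/y^4$ have orders
$-1$ and $-3$ on $V$.

The curve $B_y$ maps birationally onto $\{a=0\}$, and $a\equiv u$ modulo $\mm^2$.
So $B_y\cdot V=1$ on $E_Z$. Hence $B_s\cdot V=2-1=1$ and $B_\rho\cdot V=4-3=1$.
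The assertion follows, since the total transform of $V$ contains the fundamental
cycle.
\end{proof}

\begin{say}\label{theta}
Write $g^*g_*L-L=\sum\theta_i\Gamma_i$, a sum over the black vertices. It does not
depend on the divisor representing $L$, and all $\theta_i>0$ because $L$ is ample.
For $\zeta\in\RRR_d$ and a black vertex $\Gamma_i$,
\begin{equation}\label{ord}
\ord_{\Gamma_i}(\zeta|_E)=\mult_{\Gamma_i}B_\zeta-d\theta_i\ \in\ \ZZ_{\ge0}.
\end{equation}
Suppose that $B_\zeta$ is a curvette $\Lambda_1$ and that all these orders vanish.
Then $dL\sim\Lambda_1$ on $E$, so $\Lambda_1$ meets every black curve on $E$. If
moreover the black vertices lie on one path starting at $\Gamma_1$, there is at
most one of them.
\end{say}

\begin{prop}\label{D-nec}
In the situation of \textup{\ref{normal}}, let $E_Z$ be $D_n$, $n=2k+1$. Then
$(E,L)$ is as in Case \textup{\ref{caseD}}, or as in Case \textup{\ref{caseF}}
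with $L$ of order $4$.
\end{prop}

\begin{proof}
The group $\Cl E_Z\simeq\ZZ/4$ has generators $\Lambda_{n-1}$ and $\Lambda_n$.
Since $B_s\sim2B_y$, Lemma \ref{smooth} shows that $B_s$ is a curvette
$\Lambda_1$ and that $B_y$ is a generator. The multiplicities of $\Lambda_1$ and
$\Lambda_n$ along $\Gamma_1,\dots,\Gamma_n$ are
\[
\bigl(1,\dots,1,\tfrac12,\tfrac12\bigr)\qquad\text{and}\qquad
\bigl(\tfrac12,\tfrac22,\dots,\tfrac{n-2}2,\tfrac{n-2}4,\tfrac n4\bigr).
\]
Number the last two vertices so that $\mult_{\Gamma_n}B_y\equiv\frac14$ and
$\mult_{\Gamma_{n-1}}B_y\equiv\frac34$ modulo $\ZZ$.

Apply \eqref{ord} to $s$ and $y$ at a black vertex $\Gamma_i$. If $i\le n-2$, then
$0<\theta_i\le\frac12$ and $\theta_i\equiv\frac i2$, so $i$ is odd and
$\theta_i=\frac12$. If $i\ge n-1$, then $0<\theta_i\le\frac14$, so $i=n$ and
$\theta_i=\frac14$. In either case $s$ does not vanish along $\Gamma_i$. By
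\ref{theta}, $2L\sim\Lambda_1$ and there is at most one black vertex $\Gamma_m$.

If $m=1$, then $\theta_1=\frac12$, and the curvette $\Lambda_{n-1}$ or $\Lambda_n$
in the class of $B_y$ is a member of $|L|$. This contradicts \ref{facts}, so
$m\ge3$.

The class $2L$ generates the local class group of the $A_{m-1}$-point, so this
point has index $m$. Elsewhere $2L$ is Cartier. If $m<n$, then
$L\cdot\Gamma_m=1/(2m)$. So exactly one of the remaining one or two singular
points of $E$ has index $2$.
\end{proof}

\begin{prop}\label{E-nec}
In the situation of \textup{\ref{normal}}, let $E_Z$ be $E_6$. Then $(E,L)$ is as
in Case \textup{\ref{caseE}}, or as in Case \textup{\ref{caseF}} with $L$ of
order $3$.
\end{prop}

\begin{proof}
By Lemma \ref{smooth} we may assume that $B_\rho$ is a curvette $\Lambda_1$. Its
multiplicities are
\[
(\omega_1,\dots,\omega_6)=\bigl(\tfrac43,\tfrac53,2,\tfrac43,\tfrac23,1\bigr).
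\]
Since $\Cl E_Z\simeq\ZZ/3$, we have $B_y\sim4B_y\sim B_\rho$. So a black vertex
satisfies $0<\theta_i\le\omega_i/4$ and $\theta_i\equiv\omega_i$ modulo $\ZZ$.
This forces $i\in\{1,4\}$ and $4\theta_i=\omega_i$. By \ref{theta},
$4L\sim\Lambda_1$ and there is at most one black vertex. If it is $\Gamma_1$, then
$L\cdot\Gamma_1=\frac14$ and we are in Case \ref{caseE}.

Suppose that it is $\Gamma_4$. This curve carries an $A_4$-point $P$ of index $5$
and an $A_1$-point. Its intersection numbers at $P$ with
$\Lambda_1,\Lambda_2,\Lambda_3,\Lambda_6$ are $\frac25,\frac45,\frac65,\frac35$.
Thus $L\cdot\Gamma_4=\frac1{10}$, and every other curve on $E$ through $P$ meets
$\Gamma_4$ in degree $\ge\frac25$. Every member of $|-2K_X|$ on the germ
$(X,\Gamma_4)$ passes through $P$ and has degree $\frac15$ on $\Gamma_4$. So it
contains $\Gamma_4$.

On the other hand, $(X,\Gamma_4)$ is an extremal curve germ with irreducible
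central curve \cite[Lemma 2.2]{MP-ge}. When such a germ has at most one point of
index $>2$, a general member of $|-2K_X|$ meets the curve in a single point
(\cite[(7.3)]{Mori}, \cite[(1.3.7)]{MP1}; see \cite[Theorem 4.1]{MP-ge}). This is
a contradiction.
\end{proof}

We have shown that every germ belongs to the list of Theorem \ref{main}.

\section{Examples}

\begin{say}\label{recipe}
Let $q\in\OOO[x,y,z]$ be a quadratic form with reduced discriminant. Then
$X^\circ:=\{q=0\}\subset\PP^2\times Z^\circ$ is a smooth conic bundle with
$-K=\OOO(1)$. Adjoin to $x,y,z$ finitely many sections of the sheaves
$\OOO_{X^\circ}(n)$, and let $X$ be the $\Proj$ of the $\OOO$-algebra they
generate. It is reduced and irreducible, and it equals $X^\circ$ over $Z^\circ$.
If $X$ is terminal and its central fiber is a curve, then $X$ is a $\QQ$-conic
bundle germ with form $q$.

For a generator $\zeta$ of degree $d$, the open set $\zeta\ne0$ is
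$\{\zeta=1\}/\muu_d$. If some relations embed $\{\zeta=1\}$ locally in a reduced
irreducible threefold, the embedding is an isomorphism by dimension.

Below, $X$ is smooth outside finitely many points. Each of these is the quotient
of a hypersurface germ by a cyclic group acting freely off the origin, and a
section of degree one cuts out a smooth or Du Val surface on the hypersurface.
Such a point is terminal. Indeed, this section defines a log terminal member
$S\in|-K_X|$. By inversion of adjunction \cite[5.50]{KM98} the pair $(X,S)$ is
plt, hence canonical since $K_X+S$ is Cartier, and $S$ contains the point.
\end{say}

\begin{example}[Case \ref{caseD}]\label{ex-series}
Let $k\ge2$ and $1\le j\le k$. Put $m:=2j+1$ and $l:=k-j$. Let $\kappa=0$; if
$l=1$ we also allow $\kappa=1$. Take
\[
q=u(x^2+uz^2+vy^2+\kappa v^jz^2)+v^k(xy+v^jz^2).
\]
Its discriminant $v(4u^2-v^{2k-1})(u^2+\kappa uv^j+v^{k+j})$ is reduced. We have
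\begin{equation}\label{ser0}
v^ks=x^2+uz^2+vy^2+\kappa v^jz^2,\qquad us=-xy-v^jz^2 .
\end{equation}
Define rational sections $t_i$ of degree $2i+1$ by $t_{-1}:=-x/s$, $t_0:=y$ and
\begin{equation}\label{rec}
vt_{i+1}+z^2t_i+s^2t_{i-1}=0\qquad(i\ge0).
\end{equation}

\emph{Regularity.} The sequence $e_i:=ut_{i+1}-y^2t_i$ also satisfies \eqref{rec}.
By \eqref{ser0},
\[
s^2e_{-1}=-v^jyz^2s,\qquad e_0=v^{j-1}(\kappa yz^2-xz^2-v^lys).
\]
By induction, $e_i\in v^{j-1-i}\,\CC[v,x,y,z,s]$ for $0\le i<j$. So
$t_1,\dots,t_j$ are regular where $u\ne0$, as well as where $v\ne0$. Put
\[
X:=\Proj\OOO[x,y,z,s,t_1,\dots,t_j].
\]

\emph{Relations.} Let $M:=z^4-\kappa sz^2+v^ls^2$ and
$W_{a,b}:=t_at_b-t_{a-1}t_{b+1}$. From \eqref{ser0} we get $sW_{0,0}=v^{j-1}M$.
From \eqref{rec} we get $vW_{a+1,a+1}=s^2W_{a,a}$. As a function of $b$, $W_{a,b}$
satisfies \eqref{rec}, and $W_{a,a-1}=0$. Therefore
\begin{equation}\label{wr}
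t_at_b-t_{a-1}t_{b+1}=s^{2a-1}v^{j-1-b}M\,p_{b-a}\qquad(0\le a\le b<j),
\end{equation}
where $p_{-1}=0$, $p_0=1$ and $p_{i+1}=-z^2p_i-vs^2p_{i-1}$. For $a=0$ this is a
polynomial relation after multiplication by $s$. Writing $T:=t_{j-1}$ and
$t:=t_j$, we obtain in particular
\begin{equation}\label{hyp}
vt^2+z^2Tt+s^2T^2=s^{m-2}M .
\end{equation}
On the chart $t=1$, the relations \eqref{wr} with $b=j-1$ and $ut=y^2T+e_{j-1}$
express all variables through $v,z,s,T$. On the chart $s=1$, \eqref{rec} and
\eqref{ser0} express them through $v,z,T,t$. So both charts are given by the
single equation \eqref{hyp}.

\emph{The central fiber.} Let $u=v=0$. Then $x=0$ by \eqref{ser0}, $z^2y=0$ by
\eqref{rec}, and $y^3=ut_1-e_0=0$. By \eqref{wr} with $a=b$ we get successively
$t_1=\dots=t_{j-2}=0$. Then $z^2T=0$, and \eqref{wr} with $a=0$, $b=j-1$ gives
$z^{2j-2}M=0$.

If $s=0$, these relations and \eqref{wr} give $z=T=0$. This is the origin of the
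chart $t=1$, a point $\CC^3_{z,s,T}/\muu_m(1,2,m-2)$. The rest of the fiber lies
in the chart
\[
\{vt^2+z^2Tt+T^2=z^4-\kappa z^2+v^l\}/\muu_2
\]
and is given there by $v=z=0$ or by $v=T=0$. So the fiber is a curve. Its part
with $z\ne0$ is nonempty exactly when $l=0$ or $\kappa=1$, and $X$ is smooth along
that part because $\partial M/\partial z\ne0$ there. Along the component $v=z=0$
of this chart we find the following.
\begin{itemize}
\item If $l=0$, then $T=\pm1$ and $X$ is smooth.
\item If $l=1$, there are two singular points: a point $\frac12(1,1,1)$ at $t=0$
and a $cA_1$-point at $t^2=1$.
\item If $l\ge2$, the only singular point is at $t=0$. It has index $2$ and axial
multiplicity $l$, and $z=0$ cuts out the Du Val surface $T^2+vt^2=v^l$.
\end{itemize}

Thus $X$ is a $\QQ$-conic bundle germ. By \ref{normal}, $E_Z$ is $D_{2k+1}$. By
Proposition \ref{D-nec}, $X$ realizes Case \ref{caseD} with $(n,m)=(2k+1,2j+1)$,
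and these are all the admissible values. For $\kappa=0$ and $l\ge1$ the curve $C$
is irreducible. For $\kappa=l=1$ it has two components, which proves Corollary
\ref{cor}.
\end{example}

\begin{example}[Case \ref{caseE}]\label{ex-IIB}
Take $q=u(x^2+uc_0)+v^2(xy+vz^2)$ with $c_0=y^2+uz^2$. The discriminant is
$(u^3+v^3)(4u^3-v^4)$. Adjoin $s,t,\rho$ as in \ref{normal}. Besides \eqref{s} and
\eqref{t} we have
\begin{gather*}
u\rho=z^4-y^2s,\qquad v\rho=yt-sz^2,\\
x\rho=ys^2-z^2t,\qquad c_0\rho=s^3-t^2 .
\end{gather*}
The central fiber is the irreducible curve $x=y=z=0$, $t^2=s^3$. At its points
with $s=1$, the relations determine $x,u,y,t$ as functions of $v,z,\rho$, so $X$
is smooth there. The remaining point is the origin of the chart $\rho=1$:
\[
\{y^2+t^2-s^3+z^2(z^4-y^2s)=0\}\subset\CC^4_{y,z,s,t}/\muu_4(1,1,2,3).
\]
It is terminal of index $4$. By Proposition \ref{E-nec}, $X$ realizes Case
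\ref{caseE}.
\end{example}

\begin{example}[Type \type{IC}]\label{ex-IC}
Take $q=u(x^2+uyz+vy^2)+v^2(xy+vz^2)$, with discriminant $u^5-4u^2v^4+v^7$. Adjoin
$s,t$ as in \ref{normal} and a section $\tau$ of degree $5$ satisfying
\begin{gather*}
v\tau=ys^2+yzt-sz^3,\qquad u\tau=z^5-yz^2s-y^2(t+zs),\\
x\tau=yst+yzs^2-z^3t,\qquad y\tau=s^3-t^2 .
\end{gather*}
The first equation defines $\tau$, and the others follow from \eqref{s} and
\eqref{t}. Again the fiber is the irreducible curve $x=y=z=0$, $t^2=s^3$, and $X$
is smooth at its points with $s\ne0$. The chart $\tau=1$ is
$\CC^3_{z,s,t}/\muu_5(1,2,3)$. So $X$ realizes Case \ref{caseD} with $n=m=5$.
\end{example}

\begin{example}[Case \ref{caseF}, order $2$]
Here $X$ is given by \eqref{ci}. First take
\[
q=u\bigl(x^2+(u+\epsilon v)(y^2+z^2)\bigr)+v^kyz,
\]
where $\epsilon=1$ and $k\ge2$, or $\epsilon=0$ and $k=3$. The discriminant is
$u(4u^2(u+\epsilon v)^2-v^{2k})$. The fiber is $x=yz=0$, and $X$ is smooth along
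it away from the vertex. At the vertex, $y=z$ cuts out on $X^\sharp$ the Du Val
surface $x^2+2y^2(\epsilon v-y^2)=v^k$.

For a general member $z=\lambda x+\mu y$, the function $\delta$ has the same
initial form as $-4u\bigl((1+\mu^2)u(u+\epsilon v)+\mu v^k\bigr)$. Here the weights
of $u,v$ are $(k-1,1)$ if $\epsilon=1$ and $(3,2)$ if $\epsilon=0$. So $E$ is
$D_{2k}$ or $E_7$, respectively. For $D_{2k}$ with $k\ge3$, Proposition
\ref{index2} shows that $L$ is $\Lambda_{2k}$ up to symmetry. The three nonzero
classes of $D_4$ are all equivalent under symmetry.

Next take
\[
q=u(x^2+uz^2+2vyz+u^2y^2)+v^2(y^2+2xz),
\]
with discriminant $u^6-u^3v^4-v^6$. The fiber is the line $x=y=0$, and $X$ is
smooth along it away from the vertex. The proof of Proposition \ref{index2}, with
$\alpha=2$, gives $\ord\phi=6$. So $E^\sharp$ is $A_5$, and $(E,L)$ is
$(D_5,\Lambda_1)$.
\end{example}

\begin{example}[Case \ref{caseF}, order $3$]
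Take $q=u(x^2+uc_0+v^2z^2)+v^2xy$ with $c_0=y^2+z^2$. The discriminant is
$u(u+v^2)(4u^3-v^4)$. Put $s':=s-z^2$, and adjoin $s$ and $t':=ys'/u$. Then
\[
\operatorname{rk}\begin{pmatrix}u&x&s'\\ y&-s&t'\end{pmatrix}\le1,\qquad
v^2s'=x^2+uc_0,\qquad v^2t'=yc_0-xs .
\]
The fiber lies in the curve $x=ys'=ss'=yc_0=0$. On the chart $y=1$, $X$ is the
hypersurface $v^2t'=1+z^2+u(z^2+ut')^2$, which is smooth along the fiber. At a
point with $y=0$, $z=1$, exactly one of $s,s'$ vanishes. The relations can be
solved there for $y,s,u$ if $s=0$ and for $u,s,x$ if $s'=0$, so $X$ is smooth. The
only point with $y=z=0$ is the origin of the chart $t'=1$:
\[
\{v^2=y(y^2+z^2)+s^2(s-z^2)\}\subset\CC^4_{y,z,s,v}/\muu_3(1,1,2,0).
\]
It is terminal of index $3$. By Proposition \ref{E-nec}, $E=E_Z$ is $E_6$.
\end{example}

\begin{example}[Case \ref{caseF}, order $4$]
For $k\ge2$ take
\[
q=u\bigl(x^2+u^2y^2+v(y^2+z^2)\bigr)+v^kxy,
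\]
with discriminant $uv(4u^4+4u^2v-v^{2k})$. Adjoin $s,t$ as in \ref{normal} and
$\rho':=yt/u$. With $\sigma=y^2+z^2-v^{k-1}s$ we have
\[
\operatorname{rk}\begin{pmatrix}u&x&\sigma&t\\ y&-s&t&\rho'\end{pmatrix}\le1,
\qquad v\sigma=-x^2-u^2y^2,\qquad v\rho'=-s^2-y^4 .
\]
On the fiber $x=s^2+y^4=y\sigma=t^2-\sigma\rho'=0$, so it is a curve. The chart
$y=1$ is given by
\[
v\rho'+s^2+1=0,\qquad u^2\rho'=1+z^2-v^{k-1}s,
\]
and is smooth along the fiber. At a point with $y=0$, $z=1$, the function $\sigma$
is a unit and $u,x,t$ are local coordinates. The only point with $y=z=0$ is the
origin of the chart $\rho'=1$:
\[
\{t^2=y^2+z^2+(-1)^ks(s^2+y^4)^{k-1}\}\subset\CC^4_{y,z,s,t}/\muu_4(1,1,2,3).
\]
It is terminal of index $4$. By Proposition \ref{D-nec}, $E=E_Z$ is $D_{2k+1}$.
\end{example}

Together with Proposition \ref{A-ex}, these examples realize the whole list.
Theorem \ref{main} is proved.

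\section{Case of \type{IA}$+$\type{IA}}
The existence statements of Theorem \ref{main-irr} follow from Examples
\ref{ex-series}, \ref{ex-IIB} and \ref{ex-IC}. The diagram $E_6$ with $\Gamma_3$
black is excluded by Theorem \ref{main}. It remains to exclude
\type{IA}$+$\type{IA} with $k=1$. By \cite{MP3}, such a germ has $m\ge5$, $E_Z$ of
type $D_{m+2}$, and only two singular points. So the following is enough.

\begin{prop}\label{k1}
In Case \textup{\ref{caseD}}, let $C$ be irreducible and let $n=m+2$, $m\ge5$.
Then $X$ is singular at both $A_1$-points of $E$.
\end{prop}

\begin{say}\label{setup}
Let $P$ and $Q$ be the points of index $m$ and $2$, and let $R$ be the second
$A_1$-point. Assume to the contrary that $X$ is smooth at $R$.

Choose new coordinates on $Z$ such that $E_Z$ is $w^2=v(u^2-v^m)$. On the minimal
resolution,
\begin{align*}
\di v&=2\Lambda_1+2(\Gamma_1+\dots+\Gamma_m)+\Gamma_{m+1}+\Gamma_{m+2},\\
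\di u&=\textstyle\sum_{i\le m}i\,\Gamma_i
+\frac{m+1}2(\Gamma_{m+1}+\Gamma_{m+2})+\Lambda_{m+1}+\Lambda_{m+2}.
\end{align*}
The cover $E^\sharp$ is smooth over $P$ and $Q$, and $2L\sim\Lambda_1$. So we can
write
\[
(X,P)=\CC^3_{s,T,z}/\muu_m(2,-2,1),\qquad E=\{z=0\},\qquad C=s\text{-axis},
\]
in such a way that
\begin{equation}\label{onE}
v|_{z=0}=(\text{unit})\cdot s^2T^2,\qquad u|_{z=0}=(\text{unit})\cdot T^m .
\end{equation}
We scale $v$ so that $s^2T^2$ has coefficient $1$. The class $-K_X$ has degree $2$
on a fiber and degree $1/(2m)$ on $C$. Hence the ideal $(u,v)$ defines the
$s$-axis with multiplicity $4m$, and
\begin{equation}\label{length}
\dim\CC\{s,T,z\}/(u,v,s)=4m .
\end{equation}
\end{say}

\begin{lemma}\label{lambda}
The monomial $zs^{(m-1)/2}$ has a nonzero coefficient $\lambda$ in $v$.
\end{lemma}

\begin{proof}
The function $v|_E$ vanishes doubly along $C$. So $dv=\psi\,dz$ along $C$, where
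$z$ is the section defining $E$ and $\psi$ is a meromorphic section of $K_X|_C$.
Since $E^\sharp$ is smooth outside $R$, $\psi$ is regular there, on the index-one
covers.

At $R$ we have $dv\ne0$, because $v$ has order one along the exceptional curve
over $R$. On the other hand, $dz$ has a simple zero at $R$ along $C$, because $z$
has a nondegenerate critical point there. So $\psi$ has a simple pole, and its
zeros have total degree $1-1/(2m)<1$. Hence $\psi=\partial v/\partial z$ vanishes
to order $i<m$ at the origin of the $s$-axis. Invariance of $v$ gives
$i=(m-1)/2$.
\end{proof}

\begin{lemma}\label{bezout}
Let $s,T,y$ be semi-invariant coordinates at $P$ in which $C$ is the $s$-axis, and
give them positive integral weights. Let $u',v'$ be invariant generators of the
ideal $(u,v)$. If their initial forms $\ini u'$, $\ini v'$ are coprime, then
\[
\wt u'\cdot\wt v'=4m\cdot\wt T\cdot\wt y .
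\]
If $\ini v'$ is irreducible, they become coprime after subtracting from $u'$ an
invariant multiple of $v'$.
\end{lemma}

\begin{proof}
Coprime initial forms are a regular sequence, so they generate the initial ideal
of $(u,v)$. That ideal contains powers of $T$ and $y$. Thus the restrictions of
the two forms to $s=0$ have an isolated common zero. The formula is then the
weighted B\'ezout theorem combined with \eqref{length}.

If $\ini v'$ divides $\ini u'$, a subtraction raises the weight of $u'$. This
process stops because $u'\notin(v')$.
\end{proof}

We also use the following standard fact. If two series in two variables have all
their monomials on or above a convex polygonal line joining the axes, then the
ideal they generate has colength at least twice the area below that line.

\begin{say}[\textbf{Proof of Proposition \ref{k1} for $m\ge7$}]
Put $\wt(s,T,z)=(6,\,2m-6,\,m+3)$. An invariant monomial $s^aT^bz^c$, with
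$2a-2b+c=im$, has weight
\[
m(2b+c+3i)=m\bigl(2a+2c-i(m-3)\bigr).
\]
So the nonconstant ones of weight $\le4m$ are $sT$, of weight $2m$, and $s^2T^2$,
$zs^{(m-1)/2}$, $z^2T$, of weight $4m$. By \eqref{onE},
\begin{align*}
v&=s^2T^2+\lambda zs^{(m-1)/2}+\alpha z^2T+(\text{weight}>4m),\\
u&=\lambda'zs^{(m-1)/2}+\alpha'z^2T+(\text{weight}>4m).
\end{align*}

If $\alpha\ne0$, then $\ini v$ is irreducible, since $\lambda\ne0$. Lemma
\ref{bezout} gives $u'\equiv u$ modulo $v$ of weight $(m+3)(2m-6)$. But $v$
vanishes on the $T$-axis, so $u'$ contains $T^m$, whose weight is smaller. Hence
$\alpha=0$.

If $\alpha'\ne0$, then $\ini u$ is coprime to
$\ini v=s^2(T^2+\lambda zs^{(m-5)/2})$. The lemma gives $4m=(m+3)(2m-6)$, which is
false. Hence $\alpha'=0$.

So the restrictions of $u$ and $v$ to $s=0$ lie in the ideal
\[
(T^m,\ zT^{(m+1)/2},\ z^4T^2,\ z^m).
\]
For $m\ge7$ these four exponents form a convex line, and twice the area below it
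is $5m$. This contradicts \eqref{length}. \qed
\end{say}

\begin{say}[\textbf{Proof of Proposition \ref{k1} for $m=5$}]
By Lemma \ref{lambda} we can use $y:=T^2+\lambda z$ as the third coordinate. Put
$\wt(s,T,y)=(3,2,\nu)$ with $\nu\equiv4$ modulo $5$. Every invariant monomial then
has weight divisible by $5$. In Lemma \ref{bezout} the left side would be
divisible by $25$, while the right side is $40\nu$. So, for any such $\nu$,
\emph{invariant generators of $(u,v)$ never have coprime initial forms, and
neither of them has an irreducible initial form}. We take $\nu=4$ unless stated
otherwise.

\emph{Claim.} Let $v'$ be an invariant with $(u,v')=(u,v)$ and
\[
\ini v'=s^2y+aT^5+bT^3y+cTy^2 .
\]
Then $a=b=0$.

If $a\ne0$, the form is irreducible, which is impossible. Suppose that $a=0$ and
$b\ne0$. Each component of $\{v'=0\}$ meets $\{u=0\}$ in the $s$-axis, and
$\{v'=0\}$ is smooth at the general point of this axis. So $v'$ is irreducible,
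also as a formal series.

Put $\phi(s,T):=v'|_{y=0}$. It is divisible by $T$ and has weight $\ge15$. If
$\ini\phi=(s^2+bT^3)h$ for some $h$, replace $y$ by $y+h$. This preserves
$\ini v'$ and the $s$-axis, and it raises the weight of $\phi$. Since the singular
series $v'$ is irreducible, it is not divisible by any formal series
$y+h(s,T)$. So after finitely many steps $\phi\ne0$ and $\ini\phi$ is not
divisible by $s^2+bT^3$. For $\nu=\wt\phi-6$, the initial form of $v'$ is now
$y(s^2+bT^3)+\ini\phi$, which is irreducible. This contradiction proves the claim.

By \eqref{onE} the claim applies to $v$. Since $v$ vanishes on the curve $s=0$,
$y=T^2$, we also have $a+b+c=0$. Thus $\ini v=s^2y$.

By \eqref{onE}, $\ini u=\lambda's^2z+T\,p(T^2,z)$, where $p$ is a quadratic form
with $p(1,0)\ne0$. It has a common factor with $s^2y$, and this factor can only be
$y$. So $\lambda'=0$ and $\ini u=b'T^3y+c'Ty^2$. The claim applied to $v+u$ gives
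$b'=0$.

Thus neither $T^5$ nor $T^3y$ appears in $u$ or $v$. All other nonconstant
invariant monomials in $T,y$ lie on or above the line with vertices $T^{10}$,
$Ty^2$, $y^5$. Twice the area below this line is $25>20$, which contradicts
\eqref{length}. \qed
\end{say}

This finishes the proof of Theorem \ref{main-irr}.

\end{document}
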